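\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\begin{document}

\title{Exact Solutions for Colliding Neutrino Waves without Grassmann Truncation: Mutual Scattering and the Focusing Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the head-on collision problem for plane waves of the Einstein-Weyl system without using nilpotency. The spinor may be commuting or may contain any finite number of Grassmann modes, and any number of flavours is allowed. The mixed Einstein equations integrate exactly and equate the twist of the Killing orbits to a spinor bilinear. For arbitrary incoming neutrino and gravitational waves we then prove that a unique solution exists up to the focusing surface. For one flavour and no incoming gravitational waves we give it in closed form, with arbitrary amplitude and phase profiles. This includes the collision of ghost neutrino waves. For commuting spinors of positive energy, the Kretschmann scalar of the closed form solution diverges on the focusing surface, with an exponent that we compute. The known one and two mode Grassmann solutions are the terms of degree at most four in our construction.
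\end{abstract}

\section{Introduction}

Two plane waves that meet in general relativity focus each other. The solutions of Khan and Penrose \cite{khan-penrose} and Szekeres \cite{szekeres} end in a curvature singularity, while the electromagnetic solution of Bell and Szekeres \cite{bell-szekeres} ends in a horizon. For bosonic fields both the initial value problem and its outcome have been studied in detail \cite{griffiths0,yurtsever}.

Less is known for spin $1/2$. Griffiths \cite{griffiths-jpa} gave an exact solution for the collision of two neutrino fields, and Blazhennova-Mikulich and Sibgatullin \cite{sibgatullin} found a self-similar one. Alekseev \cite{alekseev} showed that a Weyl current deforms the Ernst equation in an integrable way. Dereli and Senikoglu \cite{dereli-senikoglu}, who solved the analogous problem for gravitinos, record the collision of ghost neutrino waves as an open problem.

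The closest work is that of Senikoglu. He showed in \cite{sen1} that, for a diagonal metric, the mixed Einstein equations confine a Grassmann valued Weyl field to a single mode, and the waves then do not scatter. In a revised version \cite{sen2} he allowed the Killing orbits to twist and found a solution with one mode in each wave. It has a twist bilinear in the spinor, a mutual phase shift and $\Psi_2\neq0$. Both constructions depend on the vanishing of all terms of Grassmann degree above four. They therefore cover neither waves with several modes nor commuting spinors. The body of their metric is flat, so they cannot decide whether a singularity forms.

In this paper we keep the twisted metric of \cite{sen2} and remove the truncation. We obtain three results.
\begin{enumerate}
\item For any number of Weyl fields, commuting or Grassmann valued, and arbitrary accompanying gravitational waves, the collision has a unique solution up to the surface on which the transverse area vanishes.
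\item For one field and no incoming gravitational waves the solution is given, for arbitrary profiles, by the explicit formulas \eqref{eq:sol-metric}--\eqref{eq:sol-S}. Ghost waves are a special case.
\item For commuting spinors of positive energy this solution ends in a scalar curvature singularity, whose rate is given by \eqref{eq:limit}.
\end{enumerate}
The method is to eliminate the twist in the action, where it leaves a quartic spinor coupling. This device is familiar from the reduction of supergravity to two dimensions \cite{nicolai-warner}.

Section~2 derives the reduced action. Section~3 integrates the field equations and analyses the curvature, and Section~4 concludes. The Riemann tensor is computed in the Appendix.

\section{Theoretical Framework}

We take the general metric with two commuting spacelike Killing vectors $\partial_x$, $\partial_y$,
\begin{equation}
g=-2\,l\,n+2\,m\,m^*,\qquad l=e^{-M/2}du,\quad n=e^{-M/2}dv,\quad m=m_i\,(dx^i+S^i).
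\label{eq:metric}
\end{equation}
Here $x^i=(x,y)$. The real function $M$, the complex functions $m_i$ and the real 1-forms $S^i$ live on the $(u,v)$ plane, and both $u$ and $v$ increase to the future. The orthonormal co-frame is defined by $\sqrt2\,l=e^0+e^3$, $\sqrt2\,n=e^0-e^3$, $\sqrt2\,m=e^1+ie^2$, and $X_a$ is the dual frame. We denote the area element of the orbits by $\Phi=e^{-U}$. Region~I ($u,v<0$) is flat and empty. Regions~II ($u>0>v$) and III ($v>0>u$) carry the incoming waves, which overlap in region~IV ($u,v>0$).

Define a real 1-form $Q$, a complex 1-form $P$ and the twist $\omega=\omega_1+i\omega_2$ by
\begin{equation}
dm_i=\Big(\frac{d\Phi}{2\Phi}+iQ\Big)m_i+P\,m_i^*,\qquad m_i\,dS^i=\frac{\omega}{\sqrt2}\,l\wedge n .
\label{eq:PQ}
\end{equation}
The form $P$ contains both gravitational polarizations. The diagonal metric of \cite{sen1} has $P=\frac12dV$ and $Q=\omega=0$. Subscripts on $P$ and $Q$ denote components, and subscripts $u,v$ on functions denote derivatives. With $DP_\mu=(d-2iQ)P_\mu$, the first equation in \eqref{eq:PQ} is integrable if and only if
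\begin{equation}
D_uP_v=D_vP_u,\qquad \partial_uQ_v-\partial_vQ_u=2\im(P_uP_v^*).
\label{eq:MC}
\end{equation}

The matter consists of $N$ massless Weyl fields $\Psi=(\psi_1,\psi_2)^T$ of the same chirality, depending on $(u,v)$ only. Thus $\psi_1$ and $\psi_2$ are columns with $N$ flavour entries. The entries are either complex numbers or odd elements of a finitely generated Grassmann algebra, with $(AB)^*=B^*A^*$. In the second case the metric is even, $|z|^2$ means $zz^*$ for even $z$, and positivity refers to the body (the part of degree zero). Products are ordered so that the formulas hold in both cases. The Lagrangian is
\begin{equation}
L=\frac{R}{2\kappa}-\re\big(i\Psi^\dagger\sigma^a\nabla_{X_a}\Psi\big),\qquad \sigma_a=(I,\sigma_x,\sigma_y,\sigma_z),
\label{eq:action}
\end{equation}
with indices raised by $\eta=\mathrm{diag}(-,+,+,+)$. Its field equations are $\sigma^a\nabla_{X_a}\Psi=0$ and
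\begin{equation}
G_{ab}=\kappa T_{ab},\qquad T_{ab}=\tfrac12\re\big(i\Psi^\dagger\sigma_a\nabla_{X_b}\Psi+i\Psi^\dagger\sigma_b\nabla_{X_a}\Psi\big).
\end{equation}
Physically $\kappa=8\pi G$. The sign convention of \cite{sen2} corresponds to $\kappa=-1$.

We may impose the symmetry before varying, because total $x$ and $y$ derivatives drop out of the Euler-Lagrange expressions on invariant fields. By local Lorentz invariance, no equation is lost if all ten metric components are varied. The standard Kaluza-Klein formula for the scalar curvature \cite{scherk-schwarz} is
\begin{equation}
R=\bar R-\frac{2\Box\Phi}{\Phi}+\frac{d\Phi\cdot d\Phi}{2\Phi^2}-2P\cdot P^*+\frac12|\omega|^2 ,
\label{eq:KK}
\end{equation}
where $\Box$, the dot and $\bar R=-2e^MM_{uv}$ refer to the two-metric $\bar g=-2ln$.

The connection enters the spinor term of \eqref{eq:action} only through its totally antisymmetric part. It therefore contributes a constant multiple of the 4-form $j\wedge e_a\wedge de^a$, where $j_a=-\Psi^\dagger\sigma_a\Psi$ is the current. From \eqref{eq:PQ},
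\begin{align*}
e_a\wedge de^a&=2Q\wedge e^1\wedge e^2+l\wedge n\wedge(\omega_1e^1+\omega_2e^2),\\
j&=-\sqrt2\,(\psi_1^\dagger\psi_1\,l+\psi_2^\dagger\psi_2\,n)+j_1e^1+j_2e^2,\qquad j_1+ij_2=-2\psi_1^\dagger\psi_2 .
\end{align*}
Hence, for some constant $c$, the spinor term equals
\[
\sqrt2\,e^{M/2}\Big[\re\big(i\psi_1^\dagger\psi_{1v}+i\psi_2^\dagger\psi_{2u}\big)-2c\big(Q_v\psi_1^\dagger\psi_1-Q_u\psi_2^\dagger\psi_2\big)\Big]-2c\im\big(\omega\,\psi_2^\dagger\psi_1\big).
\]
A local rotation $m\to e^{i\chi}m$ acts by $Q\to Q+d\chi$, $\psi_1\to e^{-i\chi/2}\psi_1$, $\psi_2\to e^{i\chi/2}\psi_2$. Invariance under it fixes $c=\frac14$.

We now put
\begin{equation}
(\psi_1,\psi_2)=2^{-1/4}\,\Phi^{-1/2}e^{M/4}\,(f,h),\qquad Df=\big(d+\tfrac i2Q\big)f,\quad Dh=\big(d-\tfrac i2Q\big)h,
\label{eq:fh}
\end{equation}
and introduce the densities, the overlap and the energy fluxes,
\begin{equation}
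\rho_f=f^\dagger f,\quad \rho_h=h^\dagger h,\quad B=f^\dagger h,\quad E_f=\re(if^\dagger D_uf),\quad E_h=\re(ih^\dagger D_vh).
\end{equation}
Completing the square in $\omega$, we find up to a divergence
\begin{align}
\kappa\sqrt{-g}\,L={}&-\Phi M_{uv}-\frac{\Phi_u\Phi_v}{2\Phi}+2\Phi\re(P_uP_v^*)+\kappa\re\big(if^\dagger D_vf+ih^\dagger D_uh\big)\nonumber\\
&-\frac{\kappa^2|B|^2}{8\Phi}+\frac14\Phi e^{-M}\big|\omega-i\kappa\psi_1^\dagger\psi_2\big|^2 .
\label{eq:reduced}
\end{align}
No term has been neglected.

\section{Solution}

\subsection{The twist integral}

The forms $S^i$ occur in \eqref{eq:reduced} only through $dS^i$ in the last term. Write $\tilde\omega=\omega-i\kappa\psi_1^\dagger\psi_2$. Varying $S^i$ gives the four mixed Einstein equations in the form
\begin{equation}
d\big[\Phi\re(\tilde\omega^*m_i)\big]=0,\qquad i=x,y .
\end{equation}
The two constants vanish in region~I, and $m_x$, $m_y$ are linearly independent over the reals. The mixed equations are therefore equivalent to
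\begin{equation}
\omega=i\kappa\,\psi_1^\dagger\psi_2=\frac{i\kappa\,e^{M/2}}{\sqrt2\,\Phi}\,B .
\label{eq:twist}
\end{equation}
The relation found for two modes in \cite{sen2} is thus an exact first integral of the full system. The last term of \eqref{eq:reduced} is quadratic in $\tilde\omega$, so it does not contribute to any other equation.

Varying $f^\dagger$, $h^\dagger$, $M$ and $\Phi$ gives
\begin{gather}
D_vf=-\frac{i\kappa}{8\Phi}\,hh^\dagger f,\qquad D_uh=-\frac{i\kappa}{8\Phi}\,ff^\dagger h,\label{eq:weyl}\\
\Phi_{uv}=0,\qquad \cM_{uv}=2\re(P_uP_v^*)+\frac{\kappa^2|B|^2}{8\Phi^2},\qquad \cM\equiv M-\tfrac12\ln\Phi .\label{eq:M}
\end{gather}
The area preserving variation $\delta m_i=\xi m_i^*$ has $\delta P=d\xi-2iQ\xi$ and $\delta Q=i(\xi^*P-\xi P^*)$. The coefficient of $\xi^*$, combined with \eqref{eq:MC}, gives
\begin{equation}
2\Phi D_vP_u+\Big(\Phi_v-\frac{i\kappa}2\rho_h\Big)P_u+\Big(\Phi_u+\frac{i\kappa}2\rho_f\Big)P_v=0 .
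\label{eq:P}
\end{equation}

The last two equations come from the trace-free variations of $\bar g$. The variation $\delta X_n=\xi X_l$, with $\xi$ real, preserves $l\wedge n$. It replaces $D_vf$ by $D_vf+\xi D_uf$, and it has $\delta\bar g^{uu}=-2\xi e^M$. By \eqref{eq:KK}, it changes $\kappa\sqrt{-g}L$ by
\[
\xi\Big(\bar\nabla_u\bar\nabla_u\Phi-\frac{\Phi_u^2}{2\Phi}+2\Phi|P_u|^2+\kappa E_f\Big)
\]
up to a divergence, where $\bar\nabla_u\bar\nabla_u\Phi=\Phi_{uu}+M_u\Phi_u$. This and the variation $\delta X_l=\xi X_n$ give the constraints
\begin{align}
\mathcal C_1&\equiv\Phi_{uu}+\cM_u\Phi_u+2\Phi|P_u|^2+\kappa E_f=0,\nonumber\\
\mathcal C_2&\equiv\Phi_{vv}+\cM_v\Phi_v+2\Phi|P_v|^2+\kappa E_h=0 .
\label{eq:constraints}
\end{align}
Equations \eqref{eq:twist}--\eqref{eq:constraints} are the complete Einstein-Weyl system for the collision.

Since $hh^\dagger$ and $ff^\dagger$ are Hermitian matrices with commuting entries, \eqref{eq:weyl} implies
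\begin{equation}
\partial_v\rho_f=0,\qquad \partial_u\rho_h=0 .
\label{eq:conserved}
\end{equation}

We also need the fact that the constraints propagate. Write $D_vf=-iKf$ with $K=\kappa hh^\dagger/8\Phi$. Commuting $D_v$ with $D_u$ gives
\[
\partial_vE_f=f^\dagger K_uf+\tfrac12\rho_f\,(\partial_uQ_v-\partial_vQ_u).
\]
By \eqref{eq:weyl} the product $(f^\dagger D_uh)B^*$ is imaginary, so $f^\dagger(hh^\dagger)_uf=0$. Equations \eqref{eq:MC}, \eqref{eq:P} and \eqref{eq:M} then give, in turn,
\begin{align*}
\kappa\,\partial_vE_f&=-\frac{\kappa^2\Phi_u|B|^2}{8\Phi^2}+\kappa\rho_f\im(P_uP_v^*),\\
\partial_v\big(2\Phi|P_u|^2\big)&=-2\Phi_u\re(P_uP_v^*)-\kappa\rho_f\im(P_uP_v^*),\\
\partial_v\big(\Phi_{uu}+\cM_u\Phi_u\big)&=2\Phi_u\re(P_uP_v^*)+\frac{\kappa^2\Phi_u|B|^2}{8\Phi^2}.
\end{align*}
Their sum is $\partial_v\mathcal C_1=0$. The equations used are invariant under the exchange $u\leftrightarrow v$, $f\leftrightarrow h$, $P\to P^*$, $Q\to-Q$, so $\partial_u\mathcal C_2=0$ as well.

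\subsection{Solution of the field equations}

In regions I--III we choose the coordinates and the frame so that $\cM=Q=S^i=0$. The incoming waves are then
\begin{equation}
f=f_0(u),\qquad h=h_0(v),\qquad P=p_0(u)\,du+q_0(v)\,dv .
\label{eq:data}
\end{equation}
The four profiles are arbitrary functions of class $C^k$ on the real line, $k\geq2$, that vanish for negative argument.

First, \eqref{eq:M} gives $\Phi=1+r(u)+s(v)$. In regions II and III the constraints are the linear equations
\begin{align}
r''+2|p_0|^2(1+r)&=-\kappa\re(if_0^\dagger f_0'),\nonumber\\
s''+2|q_0|^2(1+s)&=-\kappa\re(ih_0^\dagger h_0'),
\label{eq:rs}
\end{align}
with $r=s=0$ for negative argument. They determine $\Phi$ everywhere. Let $\mathcal D$ be the set of points $(u,v)$ such that $\Phi(u',v')>0$ for all $u'\leq u$, $v'\leq v$.

Second, we rotate $m$ in region~IV so that $Q_u=0$. Then $Q=\chi_v\,dv$, with $\chi=0$ in regions I--III. We set $f=e^{-i\chi/2}F$, $P_u=e^{2i\chi}p$ and $P_v=q$. The Weyl equations become
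\begin{equation}
F_v=-\frac{i\kappa}{8\Phi}\,hh^\dagger F,\qquad h_u=-\frac{i\kappa}{8\Phi}\,FF^\dagger h,
\label{eq:sysA}
\end{equation}
while \eqref{eq:MC} and \eqref{eq:P} become
\begin{gather}
2\Phi e^{2i\chi}p_v=2\Phi q_u=-\Big(s'-\frac{i\kappa}2\rho_h\Big)e^{2i\chi}p-\Big(r'+\frac{i\kappa}2\rho_f\Big)q,\nonumber\\
\chi_{uv}=2\im\big(e^{2i\chi}pq^*\big).
\label{eq:sysB}
\end{gather}
By \eqref{eq:conserved}, $\rho_f=f_0^\dagger f_0$ and $\rho_h=h_0^\dagger h_0$ are known functions. The two systems are therefore independent of each other.

Third, we show that both can be solved throughout $\mathcal D$, beginning with commuting fields. Fix a rectangle $[-1,u_0]\times[-1,v_0]\subset\mathcal D$. Write \eqref{eq:sysA} and \eqref{eq:sysB} as integral equations, with $F=f_0$, $p=p_0$ on $v=-1$, with $h=h_0$, $q=q_0$ on $u=-1$, and with $\chi=0$ on both sides. Multiply the right-hand sides of \eqref{eq:sysA} by a smooth cutoff function of $|F|^2+|h|^2$, and those of \eqref{eq:sysB} by one of $|p|^2+|q|^2$, each with values in $[0,1]$. The right-hand sides are now globally Lipschitz. For large $\lambda$ the integral map is a contraction in the norm $\sup e^{-\lambda(u+v+2)}|\cdot|$, so it has a unique continuous fixed point.

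The fixed point obeys bounds that do not depend on the cutoffs. A real factor does not affect \eqref{eq:conserved}, so $|F|=|f_0|$ and $|h|=|h_0|$. Because $|e^{2i\chi}|=1$, the function $y=|p|+|q|$ satisfies
\[
y\leq C_0+C\int_{-1}^uy\,du'+C\int_{-1}^vy\,dv',
\]
with constants determined by the data and the rectangle. The weighted norm with $\lambda=4C$ gives $y\leq2C_0e^{4C(u+v+2)}$. If the cutoffs equal one on these ranges, the fixed point solves the original equations. Any other continuous solution is bounded, so it solves a cutoff system and coincides with this one. Difference quotients obey linear integral equations of the same type, and the same weighted estimate shows by induction that the solution is $C^k$.

For Grassmann valued fields we expand in a basis of the algebra. The right-hand sides of \eqref{eq:sysA} are cubic in odd quantities, so each degree of $F$ and $h$ is an integral of lower degrees. The body of $(p,q,\chi)$ solves the commuting problem with $\rho_f=\rho_h=0$. Each higher degree solves a linear integral equation with a source built from lower degrees, and the contraction argument applies to it directly. If $p_0$ and $q_0$ have no body, then neither have $r,s,p,q,\chi$. In that case $\mathcal D$ is the whole plane and the solution follows from finitely many quadratures.

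Finally, we reconstruct the metric. Since \eqref{eq:MC} holds, \eqref{eq:PQ} determines $m_i$ from its value in region~I. A double integration of \eqref{eq:M} gives $\cM$. Equation \eqref{eq:twist} determines $dS^i=\Omega^i\,du\wedge dv$, and we take $S^i=\big(\int_0^u\Omega^i\,du'\big)dv$. The constraints hold in regions I--III by \eqref{eq:rs}, and hence on all of $\mathcal D$. We have proved the following.

\medskip\noindent
\emph{For every $N$ and all data \eqref{eq:data}, commuting or Grassmann valued, the Einstein-Weyl equations have a $C^k$ solution on $\mathcal D$ that reduces to the given waves in regions I--III. Among fields independent of $x$ and $y$ it is unique up to frame rotations and the coordinate changes $x^i\to x^i+\xi^i(u,v)$.}

\subsection{Junction conditions and the solution in the four regions}

The rectangles used above contain the fronts $u=0$ and $v=0$. The metric and the spinor are therefore $C^k$ across them. The O'Brien-Synge conditions \cite{obrien-synge} hold, and the curvature has no impulsive part.

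Now take one Weyl field and no incoming gravitational waves, so that $N=1$ and $p_0=q_0=0$. Then \eqref{eq:sysB} gives $P=Q=0$. The matrices in \eqref{eq:sysA} reduce to the known scalars $h_0h_0^*$ and $f_0f_0^*$, and the equations become linear, as in the massless Thirring model \cite{thirring}. The solution is
\begin{equation}
g=-2\,\Phi^{-1/2}e^{-\cM}\,du\,dv+\Phi\,\big|dx+i\,dy+S\,dv\big|^2,\qquad \Phi=1+r(u)+s(v),
\label{eq:sol-metric}
\end{equation}
with the spinor given by \eqref{eq:fh} and
\begin{align}
r&=-\kappa\int_0^u(u-u')\re(if_0^*f_0')\,du', &
s&=-\kappa\int_0^v(v-v')\re(ih_0^*h_0')\,dv',\\
f&=f_0(u)\exp\Big[-\frac{i\kappa}8\int_0^v\frac{h_0h_0^*}{\Phi}\,dv'\Big], &
h&=h_0(v)\exp\Big[-\frac{i\kappa}8\int_0^u\frac{f_0f_0^*}{\Phi}\,du'\Big],\label{eq:sol-fh}\\
\cM&=\frac{\kappa^2}8\int_0^u\!\!\int_0^v\frac{|f_0^*h_0|^2}{\Phi^2}\,dv'du', &
S&=\frac{i\kappa}{\sqrt2}\int_0^u\frac{e^{-\cM/2}f^*h}{\Phi^{7/4}}\,du' .\label{eq:sol-S}
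\end{align}
These formulas hold for commuting spinors and for any number of Grassmann modes. Phase integrals and a quartic source for $M$ of the same type occur in the gravitino collision \cite{dereli-senikoglu}, where they come from torsion and the metric has no twist. In the four regions:
\begin{itemize}
\item Region I: $f=h=0$, $\Phi=1$, $\cM=S=0$.
\item Region II: $f=f_0(u)$, $h=0$, $\Phi=1+r(u)$, $\cM=S=0$.
\item Region III: $f=0$, $h=h_0(v)$, $\Phi=1+s(v)$, $\cM=S=0$.
\item Region IV: the full expressions apply, and each wave shifts the phase of the other.
\end{itemize}

As a first example, take commuting waves with real $f_0$ and $h_0$. These are ghost waves: their stress tensor vanishes, $r=s=0$, and regions I--III are all flat. With $\mathcal A=\int_0^uf_0^2$ and $\mathcal B=\int_0^vh_0^2$, the solution for all $u$ and $v$ is
\begin{gather}
\Phi=1,\qquad M=\frac{\kappa^2}8\mathcal A\mathcal B,\qquad f=f_0\,e^{-i\kappa\mathcal B/8},\qquad h=h_0\,e^{-i\kappa\mathcal A/8},\nonumber\\
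S=\frac{i\kappa}{\sqrt2}\,h_0\int_0^uf_0\,\exp\Big[-\frac{\kappa^2}{16}\mathcal A\mathcal B+\frac{i\kappa}8(\mathcal B-\mathcal A)\Big]du' .
\label{eq:ghost}
\end{gather}
This extends two arbitrary ghost profiles explicitly to the interaction region.

As a second example, take $\kappa>0$ and positive constants $a_1,a_2,w$. Put $\hat u=u^w$, $\hat v=v^w$ and, for $u>0$,
\[
f_0=\sqrt{\frac{8wa_1}{\kappa}}\;u^{(w-1)/2}\exp\Big[-\frac{i(2w-1)}{4wa_1}\,\hat u\Big].
\]
Define $h_0$ in the same way with $v$ and $a_2$. Then $\Phi=1-\hat u^2-\hat v^2$. Using $\partial_{\hat u}(\hat u/\Phi)+\partial_{\hat v}(\hat v/\Phi)=2/\Phi^2$, we obtain
\begin{gather}
f=f_0e^{-ia_2L_1},\qquad h=h_0e^{-ia_1L_2},\qquad \cM=4a_1a_2\,(\hat uL_1+\hat vL_2),\label{eq:example}\\
L_1=\frac{1}{\sqrt{1-\hat u^2}}\operatorname{artanh}\frac{\hat v}{\sqrt{1-\hat u^2}},\qquad
L_2=\frac{1}{\sqrt{1-\hat v^2}}\operatorname{artanh}\frac{\hat u}{\sqrt{1-\hat v^2}} .\nonumber
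\end{gather}
The data are $C^2$ for $w>5$. The value $w=1$ gives monochromatic waves of constant amplitude. The formulas then still solve the equations inside each region, but the twist jumps at the fronts.

\subsection{Curvature}

In this subsection $P=Q=0$ and $N$ is arbitrary. Define
\begin{equation}
\Lambda=\frac{e^Mr's'}{\Phi^2}=r's'\,e^{\cM}\,\Phi^{-3/2}.
\end{equation}
The Appendix shows that $\Psi_0=\Psi_4=0$, that
\begin{equation}
\Psi_2=-\frac\Lambda4-\frac{|\omega|^2}8=-\frac{e^{\cM}}{16\,\Phi^{3/2}}\big(4r's'+\kappa^2|B|^2\big),
\label{eq:psi2}
\end{equation}
and that the Kretschmann scalar $\cK=R_{abcd}R^{abcd}$ is
\begin{equation}
\cK=3\Lambda^2+4\Lambda|\omega|^2+\frac32|\omega|^4+\frac{4\kappa^2e^{2M}}{\Phi^2}E_fE_h+\frac{4e^M}{\Phi^2}\re\big[(\Phi\omega)_u(\Phi\omega^*)_v\big].
\label{eq:K}
\end{equation}
For the ghost waves \eqref{eq:ghost}, $\Psi_2=-\kappa^2e^Mf_0^2h_0^2/16$. Two waves that separately leave spacetime flat thus curve it wherever they overlap.

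We now take commuting spinors and study the focusing surface. Let $(u_0,v_0)$ be a point with $\Phi=0$, $r'(u_0)<0$ and $s'(v_0)<0$, such that $\Phi>0$ on the rest of the rectangle $[0,u_0]\times[0,v_0]$. Such points exist whenever $\kappa>0$ and both incoming energy fluxes are non-negative and not identically zero. In that case $r$ and $s$ are concave and decrease to $-\infty$ by \eqref{eq:rs}, and every point of $\Phi=0$ with $r<0$ and $s<0$ qualifies. All limits below are taken as $(u,v)\to(u_0,v_0)$ within the rectangle. We define, at $(u_0,v_0)$,
\begin{equation}
c_1=\frac{\kappa\rho_f}{8r'},\qquad c_2=\frac{\kappa\rho_h}{8s'},\qquad \gamma=8c_1c_2\geq0 .
\end{equation}

By \eqref{eq:M}, $\cM\geq0$. Hence $\Lambda\to\infty$ and $e^{-M/2}\leq\Phi^{-1/4}$. The curve orthogonal to the orbits with $u-u_0=v-v_0$ therefore reaches the point in finite proper time. The current satisfies
\begin{equation}
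j_aj^a=-2e^{\cM}\Phi^{-3/2}\Delta,\qquad \Delta\equiv\rho_f\rho_h-|B|^2\geq0 .
\end{equation}
For $N=1$, $\Delta$ vanishes identically. For $N>1$, $\Delta\to0$ if $j_aj^a$ stays bounded. We assume $\Delta\to0$ and evaluate each term of \eqref{eq:K}. From \eqref{eq:twist} we have at once $|\omega|^2/\Lambda\to4\gamma$.

If $G$ is bounded on the rectangle and tends to $G_0$, then
\begin{equation}
\Phi(u,v)\int_0^v\frac{G(u,v')}{\Phi(u,v')^2}\,dv'\longrightarrow-\frac{G_0}{s'(v_0)} .
\label{eq:lemma}
\end{equation}
Indeed, for fixed $\delta>0$ the range $v'<v_0-\delta$ contributes $O(\Phi)$. On the remaining range the integrand is $(-G/s')\,\partial_{v'}\Phi^{-1}$, with $\partial_{v'}\Phi^{-1}>0$ and with $G/s'$ arbitrarily close to its limit when $\delta$ and $u_0-u$ are small.

Applying \eqref{eq:lemma} and its mirror image to \eqref{eq:M}, and then using \eqref{eq:constraints}, we obtain
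\begin{equation}
\Phi\cM_u\to-\gamma r',\qquad \Phi\cM_v\to-\gamma s',\qquad \kappa\Phi E_f\to\gamma r'^2,\qquad \kappa\Phi E_h\to\gamma s'^2 .
\label{eq:asym}
\end{equation}
In particular $\cM=-(\gamma+o(1))\ln\Phi$, and the fourth term of \eqref{eq:K}, divided by $\Lambda^2$, tends to $4\gamma^2$.

The last term involves $B_u=f_u^\dagger h+f^\dagger h_u$. By \eqref{eq:weyl}, $\Phi f^\dagger h_u=-i\kappa\rho_fB/8$. Differentiating \eqref{eq:weyl} gives $\partial_vf_u=-iKf_u-iK_uf$, where $K$ is Hermitian and $K_u=O(\Phi^{-2})$. Hence, by \eqref{eq:lemma},
\[
|f_u|\leq C\,(1+|f|/\Phi).
\]
If $\gamma=0$, then $|f||h|\to0$, so both $B$ and $\Phi B_u$ tend to zero. If $\gamma>0$, write $h=(B/\rho_f)f+h_\perp$, so that $|h_\perp|^2=\Delta/\rho_f\to0$. Since $f_u^\dagger f=\frac12\rho_f'+iE_f$, equation \eqref{eq:asym} gives $\Phi f_u^\dagger h=ic_2r'B+o(1)$. In both cases
\[
\Phi B_u=i(c_2-c_1)\,r'B+o(1),\qquad \Phi B_v=i(c_2-c_1)\,s'B+o(1),
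\]
where the second relation follows by exchanging the waves. As $\Phi\omega=i\kappa e^{M/2}B/\sqrt2$, the last term of \eqref{eq:K}, divided by $\Lambda^2$, tends to $16\gamma\,|\frac14-\frac\gamma2+i(c_2-c_1)|^2$. Adding the five terms gives the following result.

\medskip\noindent
\emph{For one commuting Weyl field and no incoming gravitational waves, every such point $(u_0,v_0)$ is a scalar curvature singularity, with}
\begin{equation}
\frac{\cK}{\Lambda^2}\to3+16\gamma+28\gamma^2+\gamma(1-2\gamma)^2+16\gamma(c_1-c_2)^2,\qquad \cK=\Phi^{-3-2\gamma+o(1)} .
\label{eq:limit}
\end{equation}
\emph{For several flavours, either \eqref{eq:limit} holds or the scalar $j_aj^a$ is unbounded near the point.}
\medskip

The limit is at least $3$, so no choice of profiles turns such a point into a horizon. When both waves are present at the point, $\gamma>0$ and the twist strengthens the divergence. In the example \eqref{eq:example}, $\gamma=2a_1a_2/(\hat u\hat v)$.

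\subsection{Discussion}

To recover the two mode solution of \cite{sen2}, put $\kappa=-1$, $f_0=2^{1/4}Ae^{i\alpha}\eta_1$ and $h_0=2^{1/4}He^{i\beta}\eta_2$, and write $\varepsilon_i=\eta_i\eta_i^*$. Our formulas truncate to
\begin{gather*}
r''=\sqrt2A^2\alpha'\varepsilon_1,\qquad f=f_0\Big(1+\frac{i\varepsilon_2}{4\sqrt2}\int_0^vH^2\Big),\\
\cM=-\frac{\varepsilon_1\varepsilon_2}4\int_0^uA^2\int_0^vH^2,\qquad S_u=-iAHe^{i(\beta-\alpha)}\eta_1^*\eta_2 ,
\end{gather*}
and similarly for $s$ and $h$. This is the pure neutrino solution given there, after a reparametrization of $u$ and $v$. With gravitational waves, the degree four part of \eqref{eq:P} reproduces its two polarizations. The choice $\eta_2=\eta_1^*$ gives $B=0$ and the single mode solution of \cite{sen1}. Once a wave contains two modes, higher terms appear in general. The first one in $\cM$ is $-\frac14\kappa^2\iint(r+s)|f_0^*h_0|^2$, of degree six.

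The gravitational waves obey a known equation. Write the orbit metric as $\Phi|dx+iZ\,dy|^2/\re Z$. Then $P=-dZ/(2\re Z)$ and $Q=d(\im Z)/(2\re Z)$, and \eqref{eq:P} becomes
\begin{equation}
2\Phi\Big(Z_{uv}-\frac{Z_uZ_v}{\re Z}\Big)+\Big(s'-\frac{i\kappa}2\rho_h\Big)Z_u+\Big(r'+\frac{i\kappa}2\rho_f\Big)Z_v=0 .
\end{equation}
This is Alekseev's generalized Ernst equation \cite{alekseev}. Our derivation shows that the twist \eqref{eq:twist} leaves it unchanged. For $N=1$, any of its colliding wave solutions is completed to a twisted Einstein-Weyl spacetime by quadratures.

For $N>1$ the collision also converts flavour. Take commuting profiles $f_0=A(u)\mathbf a$ and $h_0=H(v)\mathbf b$, where $\mathbf a$, $\mathbf b$ are constant unit vectors with $|\mathbf a^\dagger\mathbf b|=\cos\theta$, and $A\neq0$ for small $u>0$. As $u\to0^+$ we have $h\to h_0$, and \eqref{eq:sysA} gives $F/A\to\exp(-i\varphi\,\mathbf b\mathbf b^\dagger)\,\mathbf a$. At the leading edge of the first wave, the fraction that has left the flavour $\mathbf a$ is therefore
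\begin{equation}
\sin^22\theta\,\sin^2\frac\varphi2,\qquad \varphi=\frac\kappa8\int_0^v\frac{|H|^2}{1+s}\,dv' .
\end{equation}
This is a gravitational counterpart of the flavour conversion caused by weak neutrino-neutrino forward scattering \cite{pantaleone}. For orthogonal flavours $B=0$, and there is neither conversion nor twist.

\section{Conclusion}

We have solved the collision problem for plane neutrino waves without truncating the Einstein-Weyl equations. After the twist is integrated, the spinors and the gravitational polarizations obey two independent systems, and both have unique solutions up to the focusing surface. For one flavour and no incoming gravitational waves the solution is explicit for all profiles, whether the spinor is commuting or contains any number of Grassmann modes.

The commuting solutions are ordinary Lorentzian spacetimes, so they answer a question that the nilpotent solutions leave open. Pure neutrino waves of positive energy scatter and end in a curvature singularity. Ghost waves scatter through the twist alone, and their transverse area stays constant.

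The singularity analysis assumes that no gravitational waves accompany the neutrinos. We have not determined whether suitably tuned gravitational waves can produce a horizon when both neutrino densities are nonzero on the focusing surface. Massive fields and spinors with transverse momentum also remain to be treated.

\appendix
\section*{Appendix: The Riemann tensor for $P=Q=0$}

Let $I,J,L\in\{1,2\}$, and let Greek frame indices take the values $l,n$, with $\eta_{ln}=-1$ and $\epsilon_{ln}=\epsilon_{12}=1$. Put $\vartheta=d\Phi/2\Phi$. Then $de^I=\vartheta\wedge e^I+\omega_I\,l\wedge n$, and the connection forms are
\[
\Gamma_{I\mu}=\vartheta_\mu e^I+\tfrac12\omega_I\epsilon_{\mu\nu}e^\nu,\qquad
\Gamma_{\mu\nu}=\bar\Gamma_{\mu\nu}-\tfrac12\epsilon_{\mu\nu}\omega_Ie^I,\qquad \Gamma_{IJ}=0 .
\]
With $H_{\mu\nu}=\Phi^{-1/2}\bar\nabla_\mu\bar\nabla_\nu\Phi^{1/2}$, the second structure equation gives $R_{IJ\mu\nu}=0$ and
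\begin{align*}
R_{\mu\nu\lambda\tau}&=\big(e^MM_{uv}-\tfrac34|\omega|^2\big)\epsilon_{\mu\nu}\epsilon_{\lambda\tau},\\
R_{I\mu\nu\lambda}&=\tfrac12\Phi^{-1}\,\bar\nabla_\mu(\Phi\omega_I)\,\epsilon_{\nu\lambda},\\
R_{I\mu J\nu}&=-H_{\mu\nu}\delta_{IJ}-\tfrac14\omega_I\omega_J\eta_{\mu\nu},\\
R_{12I\nu}&=-\tfrac12\epsilon_{IL}\omega_L\,\vartheta^\mu\epsilon_{\mu\nu},\\
R_{1212}&=-\vartheta\cdot\vartheta .
\end{align*}
On a solution, \eqref{eq:twist}, \eqref{eq:M} and \eqref{eq:constraints} give
\begin{gather*}
e^MM_{uv}=-\tfrac12\Lambda+\tfrac14|\omega|^2,\qquad \vartheta\cdot\vartheta=-\tfrac12\Lambda,\qquad H_{ln}=-\tfrac14\Lambda,\\
H_{ll}=-\frac{\kappa e^ME_f}{2\Phi},\qquad H_{nn}=-\frac{\kappa e^ME_h}{2\Phi}.
\end{gather*}
The five types of component, in the order listed, contribute to $\cK$ the amounts
\begin{gather*}
(\Lambda+|\omega|^2)^2,\qquad 4e^M\Phi^{-2}\re\big[(\Phi\omega)_u(\Phi\omega^*)_v\big],\\
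16H_{ll}H_{nn}+\Lambda^2+\Lambda|\omega|^2+\tfrac12|\omega|^4,\qquad \Lambda|\omega|^2,\qquad \Lambda^2 .
\end{gather*}
Their sum is \eqref{eq:K}. Contraction gives $R_{IJ}=-\frac12\omega_I\omega_J$ and $R=0$. The Weyl tensor therefore has $C_{1212}=\frac12\Lambda+\frac14|\omega|^2$ and $C_{12ln}=0$, and $\Psi_2=-\frac12C_{1212}$ is \eqref{eq:psi2}. Since $R_{IlJl}$ and $R_{InJn}$ are proportional to $\delta_{IJ}$, we have $\Psi_0=\Psi_4=0$.

\section*{Data Availability Statement}
This work is analytical and has no associated data.

\end{document}
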